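# On the Stability and the Concentration of Adaptive Markov Chain Monte Carlo without Containment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaptive Markov chain Monte Carlo samplers are known to converge under two hypotheses, diminishing adaptation and containment. The first can be enforced by design, whereas the second is a property of the adaptive process itself. It is shown here that containment need not be assumed when each kernel has an $L^2$ spectral gap and the family of kernels is compact with a finite entropy integral. Every adaptation rule that diminishes almost surely then yields convergence in total variation and a strong law of large numbers. No common Lyapunov function is required and the algorithm is not modified. This settles the convergence of the adaptive random scan Gibbs sampler under geometric ergodicity. For finite dimensional families we also obtain an explicit concentration inequality and a central limit theorem. Counterexamples show that the entropy condition is optimal. For stretched exponential mixing, the admissible amount of adaptation is determined up to logarithmic factors. The proofs discount a quadratic norm by a random exponent, which is built by chaining and controlled by Laplace estimates.

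## 1 Introduction

Adaptive Markov chain Monte Carlo (*abbreviated adaptive MCMC*) goes back to the article of Haario, Saksman and Tamminen [16]. The sampler has at its disposal a family of Markov kernels with the same invariant law, and it uses its own past to select the next one. Proposal scales, proposal covariances and scan probabilities are commonly tuned in this way. We refer to [20] for a recent introduction.

Once the kernel depends on the trajectory, the target law is no longer preserved. Roberts and Rosenthal [24] proved that two conditions restore convergence. *Diminishing adaptation* asks that successive kernels become close. *Containment* asks that the time needed by the current kernel to mix from the current state remain bounded in probability. The user controls the first condition but not the second. Containment cannot simply be dropped: Łatuszyński, Roberts and Rosenthal [21] constructed a transient Gibbs sampler with diminishing adaptation.

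This difficulty has been approached in three ways.

The first is to require a single stability mechanism for the whole family. This may be simultaneous uniform ergodicity [20, 24], a Lyapunov function shared by all the kernels [3, 5, 6, 14, 15, 26], or a contraction in a common Wasserstein distance [19]. Such a mechanism has to be found model by model, usually under assumptions on the tails of the target. Many recent estimates for non adaptive samplers provide a spectral gap instead [2, 4].

The second is to change the algorithm. Craiu et al. [9] bound the jumps and use a fixed kernel outside a compact set. The work closest to ours is that of Chimisov, Łatuszyński and Roberts [7]. They start from a geometrically ergodic Gibbs sampler and obtain Lyapunov functions that are valid locally in the parameter. Their convergence theorem applies when the parameter is changed only while the chain lies in a prescribed set. It does not cover the unmodified sampler.

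The third is to assume that the adaptive process is bounded in probability, as in the recent article [8]. The stability of the process is then a hypothesis.

A basic question is left open by these works. *If every kernel in a compact family of reversible kernels is geometrically ergodic, is diminishing adaptation enough?* To our knowledge the answer was unknown even for the random scan Gibbs sampler with selection probabilities bounded away from zero. Each kernel has its own Lyapunov function. These functions need not be comparable, and a rule that observes the state might exploit every passage from one to another.

The objective of this article is to answer this question. The answer is positive when the covering numbers of the family satisfy $\int_0^1\log N(r)\,dr<\infty$, and in particular for all finite dimensional Lipschitz families. It is negative under any weaker bound on the covering numbers.

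Our method resembles one used in the study of extended Kalman-Bucy filters by Del Moral, Kurtzmann and Tugaut [10]. There, a quadratic quantity contracts at a rate perturbed by a random exponent which is not small along every path. The quantity is divided by the exponential of the accumulated exponent and estimated in mean. The weight is then removed with a Laplace estimate. In the present article the quadratic quantity is the $L^2$ norm of the density of the chain. The model does not supply a random exponent, and the main step is to construct one. It is the length of a randomized description of the selected kernel.

Several ideas are borrowed. Description length is used to control adaptive selection in [12]. Our description combines Dudley's chaining [11] with weights on slowly switching sequences, as in [18]. The Laplace estimate for non adaptive chains is of the type found in [13, 22], and the central limit theorem uses the martingale decomposition of [3].

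Sections 1.1 and 1.2 present the models and the main results. Section 2 constructs the random exponent and proves the discounted estimates. Section 3 is devoted to concentration and Section 4 to stability. The central limit theorem and the optimality results are proved in the appendix.

### 1.1 Description of the models

Let $\pi$ be a probability measure on a standard Borel space $E$. We write $\|\cdot\|$ for the norm of $L^2(\pi)$ and for the associated operator norm, and $\|\mu-\nu\|_{tv}=\sup_A|\mu(A)-\nu(A)|$. Let $(P_\theta)_{\theta\in\Theta}$ be Markov kernels such that $\pi P_\theta=\pi$. We identify each parameter with its kernel, and we equip $\Theta$ with the distance
$$
\varrho(\theta,\theta'):=\sup_{x\in E}\|P_\theta(x,\cdot)-P_{\theta'}(x,\cdot)\|_{tv}\le 1 .
$$
An *adaptive chain* is an $E\times\Theta$-valued process $(X_n,\theta_n)_{n\ge0}$, adapted to a filtration $(\mathcal F_n)$, such that
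$$
\mathbb P(X_{n+1}\in A\mid\mathcal F_n)=P_{\theta_n}(X_n,A).
$$
The rule producing $\theta_n$ is arbitrary. We set $D_0=0$ and
$$
D_n:=\varrho(\theta_n,\theta_{n-1}),\qquad V_n:=\sum_{k=1}^nD_k,\qquad \pi_n(f):=\frac1n\sum_{k=1}^nf(X_k).
$$
The containment condition of [24] can be written
$$
\lim_{m\to\infty}\ \sup_{n\ge0}\ \mathbb E\,\|P^m_{\theta_n}(X_n,\cdot)-\pi\|_{tv}=0. \tag{1.1}
$$

#### 1.1.1 Regularity conditions

Our first condition concerns each kernel separately:
$$
(\mathrm G)\qquad \|P_\theta-\pi\|<1\quad\text{for every }\theta\in\Theta .
$$
A $\pi$-reversible kernel has this property as soon as it is geometrically ergodic, that is, $\|P^m(x,\cdot)-\pi\|_{tv}\le C(x)\rho^m$ with $\rho<1$ and $C<\infty$ $\pi$-almost everywhere [23, 25]. Reversibility is not otherwise needed.

Our second condition concerns the size of the family. For $0<r\le1$, let $N(r)$ be the least number of closed balls of radius $r$, centered in $\Theta$, that cover $\Theta$. We put $H(r):=\log(N(r)/r)$.
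$$
(\mathrm E)\qquad \Theta\text{ is compact and }\int_0^1\log N(r)\,dr<\infty .
$$
For quantitative estimates we use a finite dimensional version, with a parameter $q\ge1$:
$$
(\mathrm E_q)\qquad \Theta\text{ is compact and }H(r)\le q\log(e/r)\ \text{ for all }0<r\le1 .
$$
Any Lipschitz image of a compact subset of a Euclidean space satisfies $(\mathrm E_q)$ for some $q$.

Interpolation between $L^1(\pi)$ and $L^\infty(\pi)$ gives $\|P_\theta-P_{\theta'}\|\le2\varrho(\theta,\theta')^{1/2}$. Therefore (G) and compactness imply that
$$
\lambda:=1-\max_{\theta}\|P_\theta-\pi\|>0 .
$$

The last condition excludes chains that remain in a null set:
$$
(\mathrm A)\qquad \inf_{n\ge0}\ \big(\text{mass of the }\pi\text{-singular part of the law of }X_n\big)=0 .
$$
It is necessary for convergence in total variation, and it holds whenever $X_0$ has a density with respect to $\pi$.

#### 1.1.2 Gibbs and Metropolis samplers

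Let $Q_1,\dots,Q_M$ be $\pi$-reversible kernels, for instance Gibbs or Metropolis updates of $M$ blocks of coordinates. The random scan samplers are
$$
P_\theta=\sum_{i=1}^M\theta(i)\,Q_i,\qquad \theta(i)\ge\alpha/M,\qquad\sum_i\theta(i)=1, \tag{1.2}
$$
where $\alpha\in(0,1)$ is fixed. The distance $\varrho$ is at most the $\ell^1$ distance between the weights. Hence $N(r)\le(3/r)^M$, and $(\mathrm E_q)$ holds with $q=2M$. If $P$ is the uniform scan, then $P_\theta=\alpha P+(1-\alpha)Q$ for some $\pi$-invariant kernel $Q$. This gives
$$
\lambda\ge\alpha\,(1-\|P-\pi\|), \tag{1.3}
$$
so (G) holds as soon as $P$ is geometrically ergodic. Suppose that $\pi$ has a positive density with respect to a product measure and that the $Q_i$ draw from its conditional densities. Then (A) holds from every starting point, because the state has a density once all the blocks have been updated.

Next, let $\pi$ have a Lebesgue density on $\mathbb R^d$. Let $P_\theta$ be the random walk Metropolis kernel with increments
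$$
\mathcal N(0,\theta),\qquad c_1I\le\theta\le c_2I,\qquad 0<c_1<c_2. \tag{1.4}
$$
The proposal law is a Lipschitz function of $\theta$ in total variation, so $(\mathrm E_q)$ holds. Its density dominates $\alpha=(c_1/c_2)^{d/2}$ times that of $\mathcal N(0,c_1I)$, and the remainder is symmetric. Thus (1.3) holds with $P=P_{c_1I}$. Condition (A) is met from every point where the target density is positive, since the state has a density after the first accepted move.

### 1.2 Statement of the main results

Our first result is a non asymptotic concentration inequality.

**Theorem 1.1.** *Assume* (G) *and* $(\mathrm E_q)$, *and let $X_0$ have a density $h\in L^2(\pi)$. Let $|f-\pi(f)|\le1$, $1\le v\le n$ and $\delta\ge0$. With probability at least $1-3e^{-\delta}$, either $V_n>v$ or*
$$
|\pi_n(f)-\pi(f)|^2\le\frac{16}{\lambda n}\Big[\log\|h\|+q\log(en)\big(36\sqrt{nv}+3\delta\big)\Big].
$$

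The kernels enter this bound only through $\lambda$ and $q$. Consequently, a polynomial lower bound on the gap of the non adaptive samplers, such as those of [2, 4], gives a polynomial bound on the run length of the adaptive one whenever $V_n$ is at most a fixed power $n^{1-\gamma}$ with $\gamma>0$.

The next theorem is the principal result of the article.

**Theorem 1.2.** *Assume* (G), (E) *and* (A), *and let $f$ be bounded and measurable.*

(i) *If $V_n/n\to0$ in probability, then $\pi_n(f)\to\pi(f)$ in probability. If $V_n/n\to0$ almost surely, then $\pi_n(f)\to\pi(f)$ almost surely.*

(ii) *Suppose that*
$$
\mathbb E(D_n\mid\mathcal F_{n-1})\longrightarrow0\quad\text{almost surely}. \tag{1.5}
$$
*Then $\|\mathrm{Law}(X_n)-\pi\|_{tv}\to0$. If in addition $\|P_\theta^m(x,\cdot)-\pi\|_{tv}\to0$ for all $x$ and $\theta$, then the containment condition* (1.1) *holds.*

(iii) *Assume* $(\mathrm E_q)$. *Suppose that $\theta_n$ converges almost surely to a deterministic $\theta_\star$, and that $V_n\log^2n/\sqrt n\to0$ in probability. Then $\sqrt n\,(\pi_n(f)-\pi(f))$ converges in law to a centered Gaussian variable with variance*
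$$
\sigma^2=\mathrm{Var}_\pi(f)+2\sum_{m\ge1}\mathrm{Cov}_\pi(f,P^m_{\theta_\star}f).
$$

Condition (1.5) holds when $D_n\to0$ almost surely, by dominated convergence for conditional expectations. It also holds when the parameter is updated at time $n$ only with a probability $p_n\to0$.

In particular, any rule satisfying (1.5) is valid for the samplers (1.2), provided (A) holds and the uniform scan is geometrically ergodic. This removes the uniform ergodicity assumption used for Gibbs samplers in [21] and the restriction on adaptation used in [7]. Likewise, the samplers (1.4) need no assumption on the target beyond the geometric ergodicity of $P_{c_1I}$.

Our last theorem shows that the hypotheses are sharp. For $1/2<a<1$ we consider the following weak Poincaré inequality, in the sense of [1]: there is $C\ge1$ such that, for all $\theta$, all $L\ge1$ and all bounded $u$,
$$
(\mathrm G_a)\qquad \mathrm{Var}_\pi(u)\le C\,L^{(1-a)/a}\big(\|u\|^2-\|P_\theta u\|^2\big)+e^{-L}\|u\|_\infty^2 .
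$$
It gives convergence to equilibrium at the rate $\exp(-cn^a)$. We call an adaptive chain *transient* if some set of positive $\pi$-measure is almost surely visited only finitely often. For such a chain, the law of large numbers and the convergence in total variation both fail.

**Theorem 1.3.**

(i) *Let $\psi:(0,1]\to[1,\infty)$ be any nonincreasing function with $\int_0^1\psi=\infty$. There is a transient adaptive chain such that* (G) *holds, $\Theta$ is compact, $\log N\le3\psi$, and $D_n$ is bounded by a deterministic sequence tending to $0$.*

(ii) *Under* $(\mathrm G_a)$, $(\mathrm E_q)$ *and* (A), *the strong law of large numbers holds for bounded functions if $V_n=o(n^{2a-1}/\log^2n)$ almost surely. There is a transient adaptive chain satisfying these three conditions, with $D_n\to0$ and $V_n=O(n^{2a-1})$ almost surely.*

(iii) *There is an adaptive chain satisfying* (G) *and* $(\mathrm E_q)$, *with $D_n\to0$ in probability, whose laws do not converge to $\pi$.*

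*In all three examples the kernels are reversible and $X_0$ has law $\pi$.*

We close this section with some comments on the scope of these results. The theorems based on a common Lyapunov function need no entropy condition and allow unbounded test functions, so they are not contained in ours. Conversely, Section 5.2 exhibits a family satisfying (G) and $(\mathrm E_q)$ with no common one-step Lyapunov function. Compactness for $\varrho$ generally excludes Langevin proposals with an unbounded drift. Finally, we do not claim that the dependence on $n$ in Theorem 1.1 is optimal.

## 2 Stability properties of discounted quadratic norms

In this section we assume (E), we suppose that $X_0$ has a density $h\in L^2(\pi)$, and we fix a resolution $\epsilon\in(0,1]$.

### 2.1 A random exponent

For $j\ge0$, let $r_j=2^{-j}\epsilon$ and let $\Theta_j\subset\Theta$ be an $r_j$-net with $N(r_j)$ points. Ties between nearest points are broken by a fixed ordering.

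We follow $\theta_n$ with a slowly changing *anchor* $\theta_n^0\in\Theta_0$. If $n\ge1$ and $\varrho(\theta_n,\theta^0_{n-1})\le2\epsilon$, we keep $\theta_n^0=\theta_{n-1}^0$. Otherwise $\theta_n^0$ is the point of $\Theta_0$ nearest to $\theta_n$. For $j\ge1$, we let $\theta_n^j$ be the point of $\Theta_j$ nearest to $\theta_n$. These variables are $\mathcal F_n$-measurable, and $\varrho(\theta_n,\theta_n^j)\le2r_j$ for all $j\ge0$.

Each transition is now attributed to one of these approximations. Let $(U_n)$ be independent uniform variables on $[0,1]$, independent of all the $\mathcal F_n$, and set $\mathcal G_n=\mathcal F_n\vee\sigma(U_0,\dots,U_{n-1})$. Let $p_n^j$ be the density of the measure $P_{\theta_n}(X_n,\cdot)\wedge P_{\theta_n^j}(X_n,\cdot)$ with respect to $P_{\theta_n}(X_n,\cdot)$. A jointly measurable version exists because $E$ is standard Borel. We define
$$
J_n:=\min\{j\ge0:\ U_n<p_n^j(X_{n+1})\}.
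$$
Given $\mathcal G_n$, the event $U_n\ge p_n^j(X_{n+1})$ has probability at most $\varrho(\theta_n,\theta_n^j)$. Hence
$$
\mathbb P(J_n\ge j\mid\mathcal G_n)\le2r_{j-1}=4r_j\qquad(j\ge1). \tag{2.1}
$$
In particular $J_n$ is almost surely finite.

The *letter* $S_n:=(\theta_n^0,J_n,\theta_n^{J_n})$ is $\mathcal G_{n+1}$-measurable. It takes its values in the countable set of triples $s=(\vartheta,j,\vartheta')$ with $\vartheta\in\Theta_0$, where $\vartheta'=\vartheta$ if $j=0$ and $\vartheta'\in\Theta_j$ if $j\ge1$. For such a triple we write $P_s:=P_{\vartheta'}$.

The event $\{S_n=s\}$ is contained in $\{\theta_n^j=\vartheta'\}\cap\{U_n<p_n^j(X_{n+1})\}$. Integrating over $U_n$ and $X_{n+1}$, we obtain for every measurable $g\ge0$
$$
\mathbb E\big(g(X_{n+1})\,1_{S_n=s}\mid\mathcal G_n\big)\le P_sg(X_n). \tag{2.2}
$$
The adaptation rule no longer appears on the right hand side.

The random exponent is defined by
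$$
\beta_n:=2\epsilon+H(\epsilon)\,1_{\theta_n^0\ne\theta_{n-1}^0}+H(r_{J_n})\,1_{J_n\ge1},\qquad B_n:=\sum_{0\le k<n}\beta_k,
$$
where the first indicator equals $1$ for $n=0$. We can write $\beta_n=\beta(W_n,S_n)$, where $W_n=(S_0,\dots,S_{n-1})$ is the word of the earlier letters and $\beta$ is a deterministic function. Since $N(r)e^{-H(r)}=r$, every word $w$ satisfies
$$
\sum_se^{-\beta(w,s)}\le e^{-2\epsilon}(1+\epsilon)\Big(1+\sum_{j\ge1}r_j\Big)=e^{-2\epsilon}(1+\epsilon)^2\le1. \tag{2.3}
$$

The exponent is unbounded, but its time averages can be made small.

**Lemma 2.1.** *Let $K:=H(\epsilon)/\epsilon$. On an extension of the probability space there are i.i.d. variables $\zeta_i\ge0$ such that, for all $k\le n$,*
$$
\sum_{k\le i<n}\beta_i\le H(\epsilon)+\sum_{k\le i<n}(2\epsilon+KD_i+\zeta_i),\qquad\text{and}\qquad\mathbb E\,\zeta_0\le8\int_0^\epsilon H(r)\,dr. \tag{2.4}
$$
*Under* $(\mathrm E_q)$ *we also have the Laplace estimate*
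$$
\mathbb E\,e^{\gamma\zeta_0}\le e^{16\epsilon}\qquad\text{with}\qquad\gamma:=\frac1{2q\log(e/\epsilon)}. \tag{2.5}
$$
*In this case, for any $n$ and $\delta\ge0$, with probability at least $1-e^{-\delta}$,*
$$
B_n\le q\log(e/\epsilon)\,\big(34\epsilon n+1+V_n/\epsilon+2\delta\big). \tag{2.6}
$$

*Proof.* When an anchor is chosen, the parameter is within distance $\epsilon$ of it. When this anchor is replaced, the distance exceeds $2\epsilon$. So the number of changes of anchor at the times $k,\dots,n-1$ is at most $1+\epsilon^{-1}\sum_{k<i<n}D_i$.

By (2.1), the quantile coupling provides i.i.d. variables $\bar J_i\ge J_i$ with $\mathbb P(\bar J_i\ge j)=1\wedge4r_j$ for $j\ge1$. We set $\zeta_i=H(r_{\bar J_i})1_{\bar J_i\ge1}$. Since $H$ is nonnegative and nonincreasing, the first inequality in (2.4) follows. Moreover
$$
\mathbb E\,\zeta_0\le4\sum_{j\ge1}r_jH(r_j)\le8\sum_{j\ge1}\int_{r_{j+1}}^{r_j}H(r)\,dr,
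$$
which gives the second one.

Under $(\mathrm E_q)$ we have $\gamma H(r_j)\le(1+j\log2)/2$. Therefore
$$
\mathbb E\,e^{\gamma\zeta_0}\le1+4\epsilon\sqrt e\,\sum_{j\ge1}2^{-j/2}\le1+16\epsilon .
$$
By Markov's inequality, $\sum_{i<n}\zeta_i\le(16\epsilon n+\delta)/\gamma$ with probability at least $1-e^{-\delta}$. Inserting this in (2.4) gives (2.6). ∎

### 2.2 Discounted estimates

Under (G) we introduce the Lindley recursion $R_0=0$, $R_{n+1}=(R_n+\beta_n-\lambda/2)_+$. Its solution is
$$
R_n=\max_{0\le k\le n}\ \sum_{k\le i<n}(\beta_i-\lambda/2). \tag{2.7}
$$
It is the part of the accumulated exponent that the spectral gap has not yet absorbed.

**Theorem 2.2.** *For any bounded measurable $\varphi\ge0$, viewed also as a multiplication operator, we have*
$$
\mathbb E\Big(e^{-B_n}\prod_{k=1}^n\varphi(X_k)\Big)\le\|h\|\ \sup_{\vartheta_1,\dots,\vartheta_n\in\Theta}\big\|(\varphi P_{\vartheta_1})\cdots(\varphi P_{\vartheta_n})1\big\|. \tag{2.8}
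$$
*Under* (G), *for any measurable $g\ge0$ we also have*
$$
\mathbb E\big(e^{-R_n}g(X_n)\big)\le\big(e^{-\lambda n/2}\|h\|+5/\lambda\big)\,\|g\|. \tag{2.9}
$$

*Proof.* Both $B_n=B(W_n)$ and $R_n=R(W_n)$ are functions of the word $W_n$.

Fix $w=(s_0,\dots,s_{n-1})$. Applying (2.2) at the times $n-1,\dots,0$ gives
$$
\mathbb E\Big(1_{W_n=w}\prod_{k=1}^n\varphi(X_k)\Big)\le\pi\Big(h\;P_{s_0}(\varphi P_{s_1})\cdots(\varphi P_{s_{n-1}})\varphi\Big).
$$
By the Cauchy-Schwarz inequality this is at most the right hand side of (2.8), since $\|P_{s_0}\|\le1$ and $\varphi=\varphi P_\vartheta1$. By (2.3), the sum of $e^{-B(w)}$ over the words of length $n$ is at most $1$. This proves (2.8).

Let $h_w$ be the density of the measure $\mathbb P(X_n\in\cdot\,,\,W_n=w)$ with respect to $\pi$. By (2.2) and induction, this density exists and satisfies $0\le h_{ws}\le P_s^*h_w$, where $P_s^*$ is the adjoint of $P_s$ in $L^2(\pi)$. Condition (G) yields
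$$
\|h_{ws}\|\le(1-\lambda)\|h_w\|+\pi(h_w).
$$
Consider the discounted norm
$$
A_n:=\sum_{w\text{ of length }n}e^{-R(w)}\|h_w\|.
$$
We have $R(ws)\ge R(w)+\beta(w,s)-\lambda/2$, $R(w)\ge0$ and $\sum_w\pi(h_w)=1$. Summing first over $s$ with (2.3), we find
$$
A_{n+1}\le e^{\lambda/2}\big[(1-\lambda)A_n+1\big]\le e^{-\lambda/2}A_n+e^{\lambda/2}.
$$
Now $A_0=\|h\|$, and $e^{\lambda/2}/(1-e^{-\lambda/2})\le5/\lambda$ for $0<\lambda\le1$. Thus $A_n\le e^{-\lambda n/2}\|h\|+5/\lambda$. The left hand side of (2.9) equals $\sum_we^{-R(w)}\pi(h_wg)$, which is at most $A_n\|g\|$. ∎

## 3 Concentration properties

### 3.1 Non adaptive chains

The right hand side of (2.8) involves only deterministic sequences of kernels. We estimate it one factor at a time.

**Lemma 3.1.** *Let $P$ be a $\pi$-invariant kernel, and let $|f|\le1$ with $\pi(f)=0$. For any $|t|\le1/2$, $\mu\in(0,1]$ and $u\in L^2(\pi)$,*
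$$
\|e^{tf}Pu\|^2\le\|Pu\|^2+\mu\,\mathrm{Var}_\pi(u)+8t^2\|u\|^2/\mu. \tag{3.1}
$$

*Proof.* Let $z=Pu$, so that $\|z\|\le\|u\|$ and $\mathrm{Var}_\pi(z)\le\mathrm{Var}_\pi(u)$. Since $f$ is centered,
$$
|\pi(fz^2)|=\big|\pi\big(f\,(z-\pi(z))(z+\pi(z))\big)\big|\le2\,\mathrm{Var}_\pi(u)^{1/2}\|u\|.
$$
Using $e^{2tf}\le1+2tf+4t^2$, we get
$$
\|e^{tf}z\|^2\le\|z\|^2+4|t|\,\mathrm{Var}_\pi(u)^{1/2}\|u\|+4t^2\|u\|^2.
$$
The middle term is at most $\mu\,\mathrm{Var}_\pi(u)+4t^2\|u\|^2/\mu$. ∎

Under (G) we have $\|P_\theta u\|^2+\lambda\mathrm{Var}_\pi(u)\le\|u\|^2$. Taking $\mu=\lambda$ gives
$$
\|e^{tf}P_\theta\|\le e^{4t^2/\lambda}. \tag{3.2}
$$
This bound remains true for $|t|>1/2$, because the norm never exceeds $e^{|t|}$.

### 3.2 The adaptive sampler

Combining (2.8) with (3.2), we obtain for $f$ as in Lemma 3.1 and all real $t$ the Laplace estimate
$$
\mathbb E\exp\big(tn\,\pi_n(f)-B_n\big)\le\|h\|\,e^{4nt^2/\lambda}.
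$$
We apply Markov's inequality with $t$ and with $-t$. For any $t>0$ and $\delta\ge0$, with probability at least $1-2e^{-\delta}$,
$$
tn\,|\pi_n(f)|\le B_n+\log\|h\|+\delta+4nt^2/\lambda. \tag{3.3}
$$

**Proof of Theorem 1.1.** We may suppose that $\pi(f)=0$. Choose $\epsilon=\sqrt{v/n}$, and let $y$ be the quantity in square brackets in the theorem. With probability at least $1-3e^{-\delta}$, both (2.6) and (3.3) hold. On this event, if $V_n\le v$ then $B_n+\log\|h\|+\delta\le y$. With the deterministic choice $t=\sqrt{\lambda y/(4n)}$, inequality (3.3) becomes $tn|\pi_n(f)|\le2y$. This is the announced bound. ∎

## 4 Proof of Theorem 1.2

We first reduce to a bounded initial density. Let $h_m$ be the density of the absolutely continuous part of the law of $X_m$, and let $E_m$ be a $\pi$-null set carrying the singular part. By (A), the event
$$
\{X_m\notin E_m,\ h_m(X_m)\le b\}\in\mathcal F_m
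$$
has probability arbitrarily close to $1$ for suitable $m$ and $b$. Conditionally on it, $(X_{m+n},\theta_{m+n})_{n\ge0}$ is an adaptive chain with a bounded initial density, and it inherits the hypotheses on the parameters. Almost sure convergence and convergence in probability, in law or in total variation all pass back to the original chain. So does the version of (1.1) with $\limsup_n$ in place of $\sup_n$. We therefore assume from now on that $h$ is bounded. We also assume that $|f|\le1$ and $\pi(f)=0$.

**Proof of (i).** Fix $t>0$ and $\epsilon\in(0,1]$. We use (3.3) with $\delta=2\log n$, the Borel-Cantelli lemma, (2.4), and the strong law for the variables $\zeta_i$. Almost surely, as $n\to\infty$,
$$
|\pi_n(f)|\le\frac{4t}\lambda+\frac1t\Big(2\epsilon+8\int_0^\epsilon H(r)\,dr\Big)+\frac Kt\,\frac{V_n}n+o(1).
$$
The first term is made small by the choice of $t$. By (E), the second is then made small by the choice of $\epsilon$. Both assertions of (i) follow.

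The rest of the proof relies on the following lemma.

**Lemma 4.1.** *Under* (G), (E) *and* (1.5), *the sequence $(R_n)$ is bounded in probability when $\epsilon$ is small enough.*

*Under* (G) *and* $(\mathrm E_q)$, *there are $\epsilon,\eta,\gamma>0$ with the following property. If $D_n\le\eta$ almost surely for all $n$ beyond some deterministic time, then $\sup_n\mathbb E\,e^{\gamma R_n}<\infty$.*

We complete the proof of (ii) before proving the lemma.

**Proof of (ii).** For $0\le g\le1$ and $z>0$, estimate (2.9) gives
$$
\sup_n\mathbb E\,g(X_n)\le\sup_n\mathbb P(R_n>z)+e^z\big(\|h\|+5/\lambda\big)\|g\|. \tag{4.1}
$$
By Lemma 4.1, the left hand side is uniformly small over all such $g$ with $\|g\|$ small.

We apply this to $F_m:=\sup_\theta|P_\theta^mf|$. A telescoping sum shows that
$$
|P_\theta^mf-P_{\theta'}^mf|\le2m\,\varrho(\theta,\theta'). \tag{4.2}
$$
In particular $F_m$ is measurable. Replacing $\theta$ by a point of an $r$-net, and using $\|P_\theta^mf\|\le e^{-\lambda m}$, we get
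$$
\|F_m\|\le2mr+N(r)^{1/2}e^{-\lambda m}. \tag{4.3}
$$
Condition (E) implies that $r\log N(r)\to0$ as $r\to0$. Taking $r=\delta/m$, with $\delta>0$ arbitrarily small, we see that $\|F_m\|\to0$ uniformly in $f$.

On the other hand,
$$
\mathbb Ef(X_{n+m})-\mathbb E\,P_{\theta_n}^mf(X_n)=\sum_{i=0}^{m-1}\mathbb E\Big[(P_{\theta_{n+i}}-P_{\theta_n})P_{\theta_n}^{m-1-i}f\,(X_{n+i})\Big],
$$
and consequently
$$
|\mathbb Ef(X_{n+m})|\le\mathbb E\,F_m(X_n)+2m\sum_{n<i<n+m}\mathbb E\,D_i .
$$
By (1.5), $\mathbb E\,D_i\to0$. We take the supremum over the functions $f=1_A-\pi(A)$, let $n\to\infty$, and then let $m\to\infty$ using (4.1). This proves the convergence in total variation.

For the containment, let $G_m(x):=\sup_\theta\|P^m_\theta(x,\cdot)-\pi\|_{tv}$. The distances under the supremum are continuous in $\theta$ and decrease to $0$ with $m$. By Dini's theorem, $G_m(x)\downarrow0$ for every $x$. Then (4.1) gives $\lim_m\limsup_n\mathbb E\,G_m(X_n)=0$, a property that passes back to the original chain. For each fixed $n$ we also have $\mathbb E\,G_m(X_n)\downarrow0$. These two facts imply (1.1).

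Assertion (iii) is proved in Section 5.1. ∎

**Proof of Lemma 4.1.** Choose $\epsilon$ so small that $2\epsilon\le\lambda/8$ and $\mathbb E\,\zeta_0<\lambda/8$. By (2.4) and (2.7) we have $R_n\le H(\epsilon)+R_n'+R_n''$, with
$$
R'_n=\max_{k\le n}\sum_{k\le i<n}(\zeta_i-\lambda/8),\qquad R''_n=\max_{k\le n}\sum_{k\le i<n}(KD_i-\lambda/4).
$$
By time reversal, $R'_n$ has the law of the maximum up to time $n$ of a random walk with negative mean. The supremum of such a walk is finite, so $(R_n')$ is bounded in probability.

Let $\widetilde D_i=D_i$ if $\mathbb E(D_i\mid\mathcal F_{i-1})\le\lambda e^{-K}/8$, and $\widetilde D_i=0$ otherwise. Define $\widetilde R_n''$ as $R''_n$, with $\widetilde D_i$ in place of $D_i$. Since $e^{Kx}\le1+e^Kx$ on $[0,1]$, we have $\mathbb E(e^{K\widetilde D_i}\mid\mathcal F_{i-1})\le e^{\lambda/8}$. Bounding the maximum by a sum, we obtain
$$
\mathbb E\,e^{\widetilde R''_n}\le\sum_{j\ge0}e^{-\lambda j/8}.
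$$
Moreover $R''_n\le\widetilde R''_n+K\sum_i(D_i-\widetilde D_i)$. By (1.5), the last sum almost surely has finitely many nonzero terms. This proves the first assertion.

Under $(\mathrm E_q)$, take $\gamma$ as in (2.5), with $\epsilon$ so small that we also have $16\epsilon<\gamma\lambda/8$. Then
$$
\mathbb E\,e^{\gamma R_n'}\le\sum_{j\ge0}e^{j(16\epsilon-\gamma\lambda/8)}<\infty .
$$
Set $\eta=\lambda/(4K)$. If $D_n\le\eta$ for all $n>n_0$, then $R_n''\le Kn_0$. This proves the second assertion. ∎

## 5 Appendix

### 5.1 Proof of the central limit theorem

We keep the reductions of Section 4, and we take $\epsilon,\eta,\gamma$ from the second part of Lemma 4.1.

Fix $n_0$ and modify the chain as follows. At the first time $n\ge n_0$ such that $\varrho(\theta_n,\theta_\star)>\eta/2$, the parameter is set to $\theta_\star$ and is never changed again. The modified chain satisfies the hypotheses of (iii), and $D_n\le\eta$ for $n>n_0$. It coincides with the original chain with a probability tending to $1$ as $n_0\to\infty$. So it is enough to treat the modified chain.

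By Hölder's inequality, Lemma 4.1 and (2.9), every measurable $g\ge0$ satisfies
$$
\mathbb E\,g(X_n)\le\big(\mathbb E\,e^{\gamma R_n}\big)^{\frac1{1+\gamma}}\Big(\mathbb E\,e^{-R_n}g(X_n)^{\frac{1+\gamma}\gamma}\Big)^{\frac\gamma{1+\gamma}}\le C\,\|g\|_{L^p(\pi)},
$$
where $p=2(1+\gamma)/\gamma$ and $C$ does not depend on $n$. Taking $r=e^{-\lambda m/q}$ in (4.3) shows that $\|F_m\|$ decays exponentially. Since $F_m\le1$, there are constants $c,C'>0$ such that
$$
\sup_n\ \mathbb E\big(F_m(X_n)^4\big)^{1/4}\le C'e^{-cm}. \tag{5.1}
$$

Let $g_\theta=\sum_{m\ge0}P^m_\theta f$ on the set where $\sum_mF_m<\infty$, and $g_\theta=0$ elsewhere. By (5.1), the chain almost surely stays in this set, and $\sup_\theta|g_\theta(X_n)|$ is bounded in $L^4$. By (4.2), for every $m$,
$$
|g_\theta-g_{\theta'}|\le m^2\varrho(\theta,\theta')+2\sum_{j\ge m}F_j. \tag{5.2}
$$
Conditioning term by term gives $\mathbb E(g_{\theta_{k-1}}(X_k)\mid\mathcal F_{k-1})=(g_{\theta_{k-1}}-f)(X_{k-1})$. Hence the variables
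$$
\Delta_k:=g_{\theta_{k-1}}(X_k)-(g_{\theta_{k-1}}-f)(X_{k-1})
$$
are martingale differences, bounded in $L^4$, and
$$
\sum_{k=0}^{n-1}f(X_k)=\sum_{k=1}^n\Delta_k+g_{\theta_0}(X_0)-g_{\theta_n}(X_n)+\sum_{k=1}^n(g_{\theta_k}-g_{\theta_{k-1}})(X_k).
$$
Apply (5.1) and (5.2) with $m=\lceil c^{-1}\log n\rceil$. The last sum is bounded in absolute value by $m^2V_n$ plus a variable with bounded mean. So only the martingale contributes at the scale $\sqrt n$.

It remains to identify the variance. We have
$$
\mathbb E(\Delta_k^2\mid\mathcal F_{k-1})=\mathbb E\big(g_{\theta_{k-1}}(X_k)^2\mid\mathcal F_{k-1}\big)-(g_{\theta_{k-1}}-f)^2(X_{k-1}).
$$
Removing the conditional expectation on the right adds martingale differences bounded in $L^2$, whose averages tend to $0$. By (5.1), (5.2) and the convergence of $\theta_k$, replacing $g_{\theta_{k-1}}$ by $g_{\theta_\star}$ causes an error tending to $0$ in $L^1$. By truncation and the $L^4$ bound, the weak law in Theorem 1.2 (i) extends to the functions $g_{\theta_\star}^2$ and $(g_{\theta_\star}-f)^2$. We conclude that, in probability,
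$$
\frac1n\sum_{k=1}^n\mathbb E(\Delta_k^2\mid\mathcal F_{k-1})\longrightarrow\pi(g_{\theta_\star}^2)-\pi\big((g_{\theta_\star}-f)^2\big)=\sigma^2 .
$$
The $L^4$ bound also gives the Lindeberg condition. Under these two conditions, $n^{-1/2}\sum_{k\le n}\Delta_k$ converges in law to $\mathcal N(0,\sigma^2)$ [17, Corollary 3.1]. ∎

### 5.2 Proof of Theorem 1.3

**The strong law in (ii).** We make the reductions of Section 4. Fix $\tau\in(0,1/4]$, and for large $n$ set
$$
L=n^a,\qquad\mu=n^{a-1}/C,\qquad t=\pm\tau n^{a-1},\qquad\epsilon=\tau^2n^{a-1}/\log n .
$$
By (3.1) and $(\mathrm G_a)$,
$$
\|e^{tf}P_\theta u\|^2\le(1+8t^2/\mu)\|u\|^2+e^{-L}\|u\|_\infty^2 .
$$
Any product of at most $n$ operators $e^{tf}P_\theta$ maps $1$ to a function bounded by $e^{L/4}$. We iterate the last inequality and use (2.8) to get
$$
\mathbb E\exp\big(tn\,\pi_n(f)-B_n\big)\le\|h\|\,(1+ne^{-L/2})^{1/2}\exp(4C\tau^2n^a).
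$$
We combine Markov's inequality with (2.6), taking $\delta=2\log n$. Outside an event of probability $O(n^{-2})$,
$$
|\pi_n(f)|\le(4C+34q)\,\tau+\frac q{\tau^3}\,\frac{V_n\log^2n}{n^{2a-1}}+o(1).
$$
The Borel-Cantelli lemma, followed by $\tau\to0$, gives the strong law.

**A family of birth and death chains.** Let $\pi(l)=2^{-l-1}$ on $\mathbb N=\{0,1,\dots\}$, and write $\nabla u(l)=u(l+1)-u(l)$. Minkowski's inequality, applied to $u(l)-u(0)=\sum_{i=1}^l\nabla u(l-i)$, gives
$$
\mathrm{Var}_\pi(u)\le\Big(\sum_{i\ge1}2^{-i/2}\Big)^2\|\nabla u\|^2\le6\,\|\nabla u\|^2. \tag{5.3}
$$
Fix $b\in[0,1)$ and put $c_l=(l+1)^{-b}/48$. For $\theta\in[-1,1]$ we define
$$
P_\theta(l,l+1)=c_l+\min\big\{((-1)^l\theta)_+,\,7c_l\big\},\qquad P_\theta(l+1,l)=2P_\theta(l,l+1),
$$
and we put the remaining mass on the diagonal. These kernels are reversible. They satisfy $\varrho(\theta,\theta')\le3|\theta-\theta'|$, so $(\mathrm E_q)$ holds for some $q$. They stay in place with probability at least $1/2$, so their spectrum lies in $[0,1]$. Hence
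$$
\|u\|^2-\|P_\theta u\|^2\ge\pi\big(u\,(u-P_\theta u)\big)\ge\sum_l\pi(l)\,c_l\,\nabla u(l)^2 .
$$
When $b=0$, this inequality and (5.3) give (G). When $b=(1-a)/a$, we split the sum $\|\nabla u\|^2$ at a level equal to a large constant times $L$. This gives $(\mathrm G_a)$.

Consider the rule
$$
\theta_n=7\,(-1)^{X_n}c_{X_n}. \tag{5.4}
$$
Under this rule, the chain moves up from $l$ with probability $8c_l$. For $l\ge1$ it moves down with probability $2c_{l-1}\le4c_l$. Each jump is therefore upward with probability at least $2/3$. Almost surely, the position after $j$ jumps lies in $[j/4,2j]$ for all large $j$, and the chain is transient.

In particular, the family with $b=0$ admits no function $\mathcal V\ge0$ such that $P_\theta\mathcal V\le\mathcal V-1$ outside a finite set for all $\theta$. Such a function would force the chain to return to that set under any rule.

**The counterexample in (ii).** Take $b=(1-a)/a\in(0,1)$ and the rule (5.4). Then $\theta_n\to0$, so $D_n\to0$ almost surely. Given the successive positions, the holding times are independent geometric variables, and the $j$-th one has a mean of order $j^b$. Each exceeds half of its mean with a probability bounded away from zero. So, almost surely for large $j$, the $j$-th jump occurs after time $cj^{1+b}$, for some constant $c>0$. There are thus $O(n^a)$ jumps before time $n$. The $j$-th jump contributes $O(j^{-b})$ to $V_n$, and the other steps contribute nothing. Hence
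$$
V_n=O(n^{a(1-b)})=O(n^{2a-1}).
$$

**The counterexample in (iii).** Take $b=0$ and $n_j=100^{2j+2}$ for $j\ge1$. At time $0$, draw independent integers $i_j$, with $i_j$ uniform on $\{j+1,\dots,2j\}$. Use the rule (5.4) during the intervals
$$
[\,n_j-100^{i_j+1},\ n_j-100^{i_j}),\qquad j\ge1,
$$
and take $\theta_n=0$ at all other times. All the possible intervals are pairwise disjoint, and each interval of generation $j$ is selected with probability $1/j$. Therefore $\mathbb P(D_n>0)\to0$.

During a selected interval the chain dominates a random walk with drift $1/8$. With probability tending to $1$, it ends the $j$-th interval above $10\cdot100^{i_j}$. It can then descend by at most $100^{i_j}$ before time $n_j$. Thus $X_{n_j}\to\infty$ in probability.

**The counterexample in (i).** Let $\mathbb B$ be the set of binary sequences $(u(i))_{i\ge1}$, with the fair coin measure $\nu$. We take $E=\mathbb N\times\mathbb B$ and $\pi(l,du)=2^{-l-1}\nu(du)$. Let $P$ be the kernel that redraws $u$ from $\nu$ and moves the level $l$ by the birth and death kernel above, with $b=0$ and $\theta=0$. It is reversible and $\|P-\pi\|<1$.

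For $\theta\in\mathbb B$ and $k\ge1$, let $A_{k,\theta}$ be the set of sequences that agree with $\theta$ at the positions $k+1,\dots,3k$. Its measure is $4^{-k}$. We define a kernel $T_{k,\theta}$ by two mutually exclusive moves from $(l,u)$:

- If $u\in A_{k,\theta}$, then with probability $1/2$ it moves to the level $l+k$ and draws the new sequence from $\nu$.
- If $l\ge k$, then with probability $2^{-k-1}$ it moves to the level $l-k$ and draws the new sequence from $\nu(\cdot\mid A_{k,\theta})$.

Otherwise it stays in place. The flow from $(l,du)$ to $(l+k,du')$ and the reverse flow both equal $2^{-l-2}1_{A_{k,\theta}}(u)\,\nu(du)\nu(du')$. So $T_{k,\theta}$ is reversible.

Let $\kappa=\lfloor\psi(U)\rfloor$, with $U$ uniform on $(0,1]$. Then $\mathbb E\,\kappa=\infty$. We set
$$
P_\theta=\frac12\,P+\frac12\sum_{k\ge1}\mathbb P(\kappa=k)\,T_{k,\theta}.
$$
Condition (G) holds as in (1.3). If $\theta$ and $\theta'$ share their first $3k$ digits, then $\varrho(\theta,\theta')\le\mathbb P(\kappa>k)$. The family is therefore a continuous image of the compact set $\mathbb B$. Since $\mathbb P(\kappa>\lfloor\psi(r)\rfloor)\le r$, we also have $N(r)\le2^{3\psi(r)}$.

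We realize the transitions with i.i.d. pairs $(\kappa_n,\xi_n)$. Here $\kappa_n$ has the law of $\kappa$. The variable $\xi_n$ is an independent Bernoulli variable with parameter $1/4$, which indicates that the upward move of $T_{\kappa_n,\theta_n}$ is attempted. The averages $Y_n=n^{-1}\sum_{i<n}\kappa_i\xi_i$ tend to infinity almost surely. Choose increasing times $m_j$ such that $\mathbb P(\inf_{n\ge m_j}Y_n<2j)\le2^{-j}$. Put $b_n=j$ for $m_j\le n<m_{j+1}$, and $b_n=0$ for $n<m_1$. Then $b_n\uparrow\infty$, and almost surely $Y_n\ge2b_n$ for all large $n$.

Writing $X_n=(l_n,u_n)$, we use the rule
$$
\theta_n(i)=u_n(i)\,1_{i>b_n}.
$$
The sequences $\theta_n$ and $\theta_{n-1}$ share their first $b_{n-1}$ digits. Hence $D_n\le\mathbb P(3\kappa>b_{n-1})$, and this deterministic bound tends to $0$.

An attempted upward move succeeds whenever $\kappa_n\ge b_n$. So the upward displacement at step $n$ is at least $\kappa_n\xi_n-b_n$. The downward displacements are dominated by i.i.d. variables with mean at most $1+\sum_kk2^{-k}<\infty$. Almost surely,
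$$
l_n/n\ge Y_n-b_n-O(1)\longrightarrow\infty .
$$
The chain is transient, and the proof of the theorem is complete. ∎
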